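\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{conjecture}[equation]{Conjecture}

\def\L{\mathcal{L}}
\def\O{\mathcal{O}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Negative curves with one point of given multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, up to Cremona transformations, the $(-1)$--curves conjecture has at most finitely many counterexamples with a base point of given multiplicity $m\geq 2$, and none if $m=3$. The number of base points and all the other multiplicities are arbitrary.
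\end{abstract}

\tableofcontents

\section*{Introduction}

Let $X_n$ be the blow--up of the complex projective plane at $n$ very general points. We write $\L(d;m_1,\ldots,m_n)$ for the system of curves of degree $d$ having multiplicity at least $m_i$ at the $i$--th point. The conjecture of Segre, Harbourne, Gimigliano and Hirschowitz (SHGH) predicts the dimension of every such system. Its asymptotic form is the \emph{$(-1)$--curves conjecture}: an irreducible curve of negative self--intersection on $X_n$ should be smooth and rational, of self--intersection $-1$. This would determine the nef cone and the Mori cone of $X_n$.

Most known results restrict all the multiplicities at once. The SHGH conjecture holds if they are all at most $7$ (Yang \cite{Y}), and indeed at most $11$ (Dumnicki and Jarnicki \cite{DJ}). It holds for ten equal multiplicities $m$ when $d/m\geq 174/55$ (Ciliberto and Miranda \cite{CM}). Nagata's conjecture, recently proved in \cite{OAI} (see \cite{T} for an account), gives the nefness of the homogeneous class of square zero.

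A theorem of de Fernex \cite{dF} is of a different kind, since its hypothesis concerns a single point: a negative curve which has multiplicity $2$ at \emph{one} of the base points is a $(-1)$--curve. We extend this to triple points, and, up to a finite and explicitly bounded set of classes, to points of any multiplicity $m\geq 2$.

\begin{theorem}\label{thm:main}
Let $C$ be an irreducible curve on $X_n$ with $C^2<0$ which is not a $(-1)$--curve. Assume that $C$ has multiplicity $m\geq 2$ at one of the base points or, more generally, that $C\cdot E=m\geq 2$ for some $(-1)$--curve $E$. Then:
\begin{itemize}
\item[(i)] the geometric genus of $C$ is at most $(m-1)(m-2)$;
\item[(ii)] $C$ is Cremona equivalent to a curve of degree less than $24m^4$ which passes through fewer than $4m$ of the base points;
\item[(iii)] $m\geq 4$.
\end{itemize}
\end{theorem}

The bounds do not depend on $n$ or on the other multiplicities. So, for each $m$, the conjecture for all curves having some base point of multiplicity $m$ is reduced to finitely many linear systems.

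The main step is a statement about arbitrary surfaces.

\begin{theorem}\label{thm:genus}
Let $L$ be a line bundle on a smooth complex projective surface $S$, and let $m\geq 2$ be an integer with $L^2<m^2$. Assume that, for a general point $p\in S$, the system $|L|$ contains a reduced, irreducible curve $C_p$ of multiplicity $m$ at $p$. Then the geometric genus of $C_p$ is at most $(m-1)(m-2)$, and
\[
K_S\cdot L\leq \max\{-3,\ 2m(m-3)\}.
\]
\end{theorem}

The proof starts from the idea of Ein and Lazarsfeld \cite{EL} and of Xu \cite{X}, which is to differentiate the equation of $C_p$ with respect to $p$. Knutsen, Syzdek and Szemberg \cite{KSS} and Bastianelli \cite{B} observed that the two first derivatives define a pencil on the curve, and so bound its gonality. Higher derivatives with respect to parameters were used by Ein, K\"uchle and Lazarsfeld \cite{EKL} to estimate multiplicities. Our contribution is that the derivatives of order at most two already map the curve \emph{birationally} onto a curve of degree less than $2m$. This bounds the genus, and not only the gonality.

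In \S\ref{sec:conj} we recall the conjectures and show that a counterexample is controlled by its canonical degree. Theorem \ref{thm:genus} is proved in \S\ref{sec:first} and \S\ref{sec:second}, where we also give an application to Seshadri constants. Parts (i) and (ii) of Theorem \ref{thm:main} follow in \S\ref{sec:bounds}. In \S\ref{sec:remaining} we settle the case $m=3$, and prove a similar finiteness statement for smooth curves of non--negative self--intersection.

These results fall short of the SHGH conjecture and of the $(-1)$--curves conjecture. They do not exclude a sequence of counterexamples in which all the multiplicities tend to infinity, and this possibility remains open already for ten points.

\section{The $(-1)$--curves conjecture}\label{sec:conj}

The group ${\rm Pic}(X_n)$ has the basis $H,E_1,\ldots,E_n$, formed by the pull--back of a line and the exceptional curves, and the canonical class is $K=-3H+\sum E_i$. Irreducible curves are understood to be reduced. We may always add base points of multiplicity zero, so we assume $n\geq 10$. A class $dH-\sum m_iE_i$ is \emph{standard} if
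\[
m_1\geq\cdots\geq m_n\geq 0\quad\text{and}\quad d\geq m_1+m_2+m_3 .
\]
We use the following form of the SHGH conjecture (see \cite[\S 1]{CM} for the equivalent ones).

\begin{conjecture}[SHGH]\label{conj:shgh}
If $D$ is a standard class, then
\[
h^0(X_n,D)=\max\Big\{0,\ 1+\frac{D^2-K\cdot D}{2}\Big\}.
\]
\end{conjecture}

The only case of it which we need is the following (see \cite{Y}).

\begin{theorem}[Yang]\label{thm:yang}
Conjecture \ref{conj:shgh} holds if $m_1\leq 7$.
\end{theorem}

Let us call \emph{anomalous} an irreducible curve $C$ on $X_n$ with $C^2<0$ which is not a $(-1)$--curve. By adjunction, an anomalous curve has $K\cdot C\geq 0$.

A quadratic transformation based at three of the points identifies $X_n$ with the blow--up at another very general set of points. An irreducible curve other than a $(-1)$--curve has positive degree and non--negative multiplicities in each of the plane models obtained in this way. In a model where its degree is minimal, its class is standard after reordering the points. Therefore Conjecture \ref{conj:shgh} implies:

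\begin{conjecture}[$(-1)$--curves]\label{conj:neg}
There are no anomalous curves on $X_n$.
\end{conjecture}

Put $\Lambda_0=H$, $\Lambda_1=H-E_1$, $\Lambda_2=2H-E_1-E_2$, and $\Lambda_j=3H-E_1-\cdots-E_j$ for $j\geq 3$. These classes are nef for $j\leq 9$. The class $F=\Lambda_9$ is that of the cubic through the first nine points, and the only member of $|kF|$ is this cubic counted $k$ times (see \cite{N}). Setting $m_{n+1}=0$, a standard class has the well known decomposition
\begin{equation}\label{eq:dec}
dH-\sum m_iE_i=(d-m_1-m_2-m_3)\Lambda_0+\sum_{j=1}^n(m_j-m_{j+1})\Lambda_j ,
\end{equation}
in which all coefficients are non--negative. To a standard class $C$ we attach the numbers
\[
b=F\cdot C=3d-\sum_{i\leq 9}m_i,\qquad \Sigma=\sum_{i\geq 10}m_i,\qquad w=K\cdot C=\Sigma-b .
\]

\begin{lemma}\label{lem:standard}
Let $C$ be an irreducible curve whose class is standard and different from $F$. Then
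\[
b\geq 1,\qquad d\leq 3m_9+3b,\qquad m_1\leq m_9+3b,
\]
and
\begin{equation}\label{eq:volume}
2m_9b\leq C^2+\sum_{i\geq 10}m_i^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $dH-\sum_{i\leq 9}m_iE_i=m_9F+P$. The class $P$ is standard, has degree $d'=d-3m_9$, and involves at most eight points. Hence it is nef by \eqref{eq:dec}. Its multiplicities add up to at most $8d'/3$, so $b=F\cdot P\geq d'/3\geq 0$. This gives the bounds for $d$ and for $m_1$, because $m_1-m_9\leq d'$.

If $b=0$, then $P=0$ and $C$ comes from a member of $|m_9F|$, so $C$ is the cubic. This was excluded. Finally,
\[
C^2+\sum_{i\geq 10}m_i^2=(m_9F+P)^2=2m_9b+P^2\geq 2m_9b .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:level}
Let $C$ be an anomalous curve with standard class. Then:
\begin{itemize}
\item[(i)] $2b<\Sigma<2w$;
\item[(ii)] $d<6w^2$;
\item[(iii)] at most one of the $m_i$ equals $1$, and $m_{10}\geq 2$.
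\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:volume} we have
\[
0\leq 2m_{10}b\leq 2m_9b<\sum_{i\geq 10}m_i^2\leq m_{10}\Sigma .
\]
So $m_{10}>0$ and $2b<\Sigma$. Since $w=\Sigma-b$, this proves (i). As $b\geq 1$, the same inequalities give $2m_9<\Sigma^2$. Hence
\[
d\leq 3m_9+3b<\tfrac32(\Sigma^2+\Sigma)<\tfrac32(\Sigma+1)^2\leq 6w^2,
\]
which is (ii).

Suppose that $m_i=m_j=1$ with $i\neq j$, and let $C'$ be the image of $C$ under the contraction of $E_i$ and $E_j$. Then $C'\cong C$ and $C'^2=C^2+2\leq 1$. The system $|C'|$ has a member through two general points, so its dimension is at least $2$. Thus $\O_{C'}(C')$ has degree at most $1$ and two independent sections. This forces $C'^2=1$ and $C'\cong\P^1$, so $C$ is a $(-1)$--curve, a contradiction. Finally, $m_{10}=1$ would now give $\Sigma=1$, whereas $\Sigma>2b\geq 2$.
\end{proof}

It remains to bound the canonical degree $w$ in terms of a single multiplicity. This is the purpose of the next two sections.

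\section{The first derivatives: a pencil on the curve}\label{sec:first}

In this section and the next one, $S$, $L$ and $m$ are as in Theorem \ref{thm:genus}. Since $L^2<m^2$, the curve $C_p$ is the only member of $|L|$ with multiplicity at least $m$ at $p$. So these curves form an algebraic family $\mathcal C\subset S\times U$ over a dense open subset $U$ of $S$.

Let $\tilde{\mathcal C}$ be the normalization of $\mathcal C$, and $f:\tilde{\mathcal C}\to S$ the natural map. By generic smoothness we may shrink $U$ so that:
\begin{itemize}
\item $\tilde{\mathcal C}\to U$ is smooth, and its fibres are the normalizations of the curves $C_p$;
\item the reduced preimage in $\tilde{\mathcal C}$ of the diagonal $\{(p,p):p\in U\}$ is \'etale over $U$.
\end{itemize}

Choose analytic coordinates on a small open subset of $U$, and a trivialization of $L$ there. We call these coordinates $(u,v)$ when they refer to the point $p$, and $(x,y)$ when they refer to the variable point of $S$. Let
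\[
s=s(x,y;u,v)\in H^0(S,L)
\]
be an equation of $C_p$ depending holomorphically on $(u,v)$. All derivatives of $s$ with respect to $u$ and $v$ are again global sections of $L$.

Fix a general point $p$, taken as the origin, and let $T(x,y)$ be the form of degree $m$ defining the tangent cone of $C_p$ at $p$. Since $s$ belongs to the ideal $(x-u,y-v)^m$, for $i+j\leq m$ we have, at $(u,v)=(0,0)$,
\begin{equation}\label{eq:leading}
\partial_u^i\partial_v^j s=(-1)^{i+j}\,\partial_x^i\partial_y^jT+(\text{terms of degree}>m-i-j).
\end{equation}

\begin{lemma}\label{lem:cone}
The form $T$ is not a power of a linear form. Equivalently, $T_x$ and $T_y$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $T$ is such a power for general $p$. By \eqref{eq:leading} there is then, locally on $U$, a nowhere vanishing holomorphic vector field $\xi$ such that $\xi s$ has multiplicity at least $m$ at $p$. By the uniqueness of $C_p$, the section $\xi s$ is proportional to $s$. Hence the curve $C_p$ does not change when $p$ runs along an integral curve of $\xi$. It is therefore singular at infinitely many points, which is impossible for a reduced curve.
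\end{proof}

Let $X\to S$ be the blow--up at $p$, with exceptional curve $E$, and let $C$ be the proper transform of $C_p$, so that $C^2=L^2-m^2<0$. Let $\nu:\tilde C\to C$ be the normalization, and $g$ the genus of $\tilde C$. We set
\[
A_j=\nu^*\O_X(C+jE),\qquad \deg A_j=C^2+jm .
\]
By \eqref{eq:leading}, a derivative of $s$ of order $j\leq m$ with respect to $u,v$ defines a section of $\O_X(C+jE)$, and hence a section of $A_j$. In this way we obtain
\[
\sigma_u,\sigma_v\in H^0(A_1),\qquad \sigma_{uu},\sigma_{uv},\sigma_{vv}\in H^0(A_2).
\]

A section of $L$ which vanishes on $C_p$ is a constant multiple of $s$. So $\sigma_u$ and $\sigma_v$ are independent, by \eqref{eq:leading} and Lemma \ref{lem:cone}. They define a non--constant morphism
\[
\phi=(\sigma_u:\sigma_v):\tilde C\to\P^1 .
\]
This is the pencil of \cite{KSS} and \cite{B}, and it gives the inequality
\begin{equation}\label{eq:xu}
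1\leq\deg\phi\leq L^2-m^2+m .
\end{equation}
We need two further properties of $\phi$.

\begin{lemma}\label{lem:pencil}
\begin{itemize}
\item[(i)] One has $\deg\phi\leq 2g-2-K_S\cdot L$.
\item[(ii)] If $z\in\tilde C$ corresponds to a branch of $C_p$ at $p$ with tangent line $\alpha x+\beta y=0$, then $\phi(z)=(\alpha:\beta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(t,u,v)$ be local coordinates on $\tilde{\mathcal C}$. We differentiate the identity $s(f(t,u,v);u,v)=0$. Writing $ds$ for the differential along $S$, we find on $\tilde C$
\begin{equation}\label{eq:chain}
ds(f_t)=0,\qquad ds(f_u)=-s_u,\qquad ds(f_v)=-s_v .
\end{equation}
The expressions $(f_t\wedge f_u)\,dt$ and $(f_t\wedge f_v)\,dt$ do not depend on the choice of $t$. So they are global sections of $K_{\tilde C}\otimes f^*K_S^{-1}$. By \eqref{eq:chain} they are non--zero and their ratio is $\phi$. This proves (i).

For (ii), we may choose $t$ near $z$ so that $f(0,u,v)=(u,v)$, because the preimage of the diagonal is \'etale over $U$. The matrix with columns $f_u,f_v$ is then the identity at $t=0$. By \eqref{eq:chain}, the ratios $(s_u:s_v)$ and $(s_x:s_y)$ have the same limit at $z$. The second limit is $(\alpha:\beta)$, since the tangent lines along a branch converge to the tangent line of the branch.
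\end{proof}

\section{The second derivatives: a birational model}\label{sec:second}

Let $e$ be the section of $\nu^*\O_X(E)$ given by the equation of $E$. We consider the space
\[
W=\langle\, e\sigma_u,\ e\sigma_v,\ \sigma_{uu},\ \sigma_{uv},\ \sigma_{vv}\,\rangle\subset H^0(\tilde C,A_2).
\]
Neither $W$ nor the pencil $\langle e\sigma_u,e\sigma_v\rangle$ is affected by a linear change of the coordinates.

\begin{lemma}\label{lem:dim}
If $m\geq 3$, then $\dim W\geq 4$.
\end{lemma}

\begin{proof}
The space $W$ is isomorphic to the span of $s$ and of its derivatives of order one and two, modulo $\C s$. In view of \eqref{eq:leading} and Lemma \ref{lem:cone}, it is enough to show that $T_{xx},T_{xy},T_{yy}$ span a space of dimension at least $2$.

Suppose that they are all multiples of one form $R$. Then each of the non--zero forms $T_x$ and $T_y$ has linearly dependent partial derivatives. So $T_x=\ell_1^{m-1}$ and $T_y=\ell_2^{m-1}$, where $\ell_1,\ell_2$ are linear forms. Both $\ell_1^{m-2}$ and $\ell_2^{m-2}$ are proportional to $R$. As $m\geq 3$, the forms $\ell_1$ and $\ell_2$ are proportional, contrary to Lemma \ref{lem:cone}.
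\end{proof}

The following proposition is the heart of the paper.

\begin{proposition}\label{prop:bir}
The linear series $W$ maps $\tilde C$ birationally onto its image.
\end{proposition}

\begin{proof}
Let $D$ be the normalization of the image, and $\psi:\tilde C\to D$ the induced morphism. Let $Z$ be the base divisor of the pencil $\langle e\sigma_u,e\sigma_v\rangle$, and $Z_0\leq Z$ the base divisor of $W$. Since the pencil is contained in $W$, the morphism $\phi$ factors through $\psi$, and $Z-Z_0$ is the pull--back by $\psi$ of an effective divisor on $D$. Moreover
\begin{equation}\label{eq:degZ}
\deg Z=C^2+2m-\deg\phi<2m .
\end{equation}

Assume that $\deg\psi\geq 2$. Let $q$ be a point of $C\cap E$, and $a$ the intersection multiplicity of $C$ and $E$ at $q$. By Lemma \ref{lem:pencil}, (ii), all points of $\tilde C$ over $q$ lie in a single fibre $\Phi_q$ of $\phi$, and different points $q$ give different fibres. We claim that
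\begin{equation}\label{eq:claim}
\sum_{z\in\Phi_q}\ord_zZ\geq 2a .
\end{equation}
The numbers $a$ add up to $m$, so this will contradict \eqref{eq:degZ}.

After a linear change of coordinates and a rescaling of $s$, the point $q$ is the direction $y=0$, and
\[
T=x^{m-a}y^a+(\text{terms divisible by }y^{a+1}).
\]
Here $a<m$ by Lemma \ref{lem:cone}. Near $q$ we use on $X$ the coordinates $x$ and $\eta=y/x$, so that $e=x$. By \eqref{eq:leading}, our sections are restrictions to $\tilde C$ of functions of $x$ and $\eta$ which satisfy, modulo $x$,
\begin{equation}\label{eq:local}
\begin{aligned}
\sigma_u&\equiv-(m-a)\eta^{a}+\cdots, &\qquad \sigma_v&\equiv-a\eta^{a-1}+\cdots,\\
\sigma_{uv}&\equiv a(m-a)\eta^{a-1}+\cdots, &\qquad \sigma_{vv}&\equiv a(a-1)\eta^{a-2}+\cdots .
\end{aligned}
\end{equation}
The dots stand for higher powers of $\eta$, and the last formula will be used only for $a\geq 2$. We distinguish two cases.

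\medskip\noindent
\emph{Case 1: $C$ is singular at $q$.} Then $a\geq 2$. For every point $z$ over $q$ we have
\[
(a-1)\ord_z\eta\geq\ord_zx .
\]
Indeed, the numbers $\ord_zx$ add up to $a$. If there are several points over $q$, each of these numbers is at most $a-1$. If there is only one, its branch is singular, so $\ord_z\eta\geq 2$, and $2(a-1)\geq a$.

Now $\sigma_u$ and $\sigma_v$ belong to the ideal $(x,\eta^{a-1})$ by \eqref{eq:local}. Hence $\ord_zZ\geq 2\ord_zx$. Adding over the points $z$ above $q$ gives \eqref{eq:claim}.

\medskip\noindent
\emph{Case 2: $C$ is smooth at $q$.} Let $z$ be the point over $q$, so that $\ord_zx=a$.

If $a=1$, then $\sigma_v$ and $\sigma_{uv}$ do not vanish at $z$. So $\ord_zZ=1$, and $W$ contains the sections $\sigma_{uv}$ and $e\sigma_v$, of orders $0$ and $1$ at $z$.

If $a\geq 2$, then $\eta$ is a local parameter at $z$. By \eqref{eq:local}, the section $\sigma_v$ has order $a-1$, and $\sigma_u$ has order at least $a$. So $\ord_zZ=2a-1$. Moreover $W$ contains the sections $\sigma_{vv}$ and $\sigma_{uv}$, of orders $a-2$ and $a-1$.

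For every $a$ we have thus found that $\ord_zZ=2a-1$, that $z$ lies in the support of $Z-Z_0$, and that $W$ contains two sections whose orders at $z$ differ by one. The last property says that $\psi$ is unramified at $z$. Since $\deg\psi\geq 2$, there is a point $z'\neq z$ with $\psi(z')=\psi(z)$. It lies in $\Phi_q$, because $\phi$ factors through $\psi$. It lies in the support of $Z-Z_0$, because this divisor is a pull--back. Together $z$ and $z'$ contribute at least $2a$ to the sum in \eqref{eq:claim}, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
If $m=2$, then $\deg\phi=1$ by \eqref{eq:xu}, and $g=0$.

Let $m\geq 3$. By Lemma \ref{lem:dim} and Proposition \ref{prop:bir}, the curve $\tilde C$ is birational to a non--degenerate curve in $\P^r$, with $r\geq 3$, of degree $\delta\leq\deg A_2\leq 2m-1$. By Castelnuovo's bound (see \cite[Ch.~III, \S 2]{ACGH}), such a curve has geometric genus at most $\lfloor(\delta-2)^2/4\rfloor$. Therefore
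\[
g\leq\Big\lfloor\frac{(2m-3)^2}{4}\Big\rfloor=(m-1)(m-2).
\]

Finally we apply Lemma \ref{lem:pencil}, (i). If $g=0$, it gives $K_S\cdot L\leq-3$. If $g>0$, then $\deg\phi\geq 2$, and it gives $K_S\cdot L\leq 2g-4\leq 2m(m-3)$.
\end{proof}

Before returning to the plane, we note a consequence for the Seshadri constant $\varepsilon(A;p)$ of an ample divisor $A$ at a very general point. It is known that $\varepsilon(A;p)^2\geq\frac34A^2$, unless the constant is computed by a fibre of a morphism to a curve (see \cite{HK}, and \cite{SS} for the refinement $\frac79$). On regular surfaces of general type the factor tends to $1$ as $K_S^2$ grows.

\begin{corollary}\label{cor:seshadri}
Let $S$ be a minimal surface of general type with $H^1(S,\O_S)=0$, let $A$ be ample, and let $p\in S$ be very general. Then either $\varepsilon(A;p)$ is computed by a fibre of a morphism $S\to\P^1$, or
\[
\varepsilon(A;p)^2>\Big(1-\frac{2}{4+\sqrt{K_S^2}}\Big)A^2 .
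\]
\end{corollary}

\begin{proof}
We may assume $\varepsilon(A;p)^2<A^2$. Then $\varepsilon(A;p)=A\cdot L/m$, where $L$ is the class of an irreducible curve of multiplicity $m$ at $p$. The Hodge index theorem gives $\varepsilon(A;p)^2\geq A^2L^2/m^2$, so $L^2<m^2$. As ${\rm Pic}(S)$ is countable, $|L|$ contains such a curve for a general point of $S$.

If $m=1$, then $L^2=0$ and $|L|$ is a base point free pencil. If $m\geq 2$, then $L^2>m(m-1)$ by \eqref{eq:xu}, whence $\varepsilon(A;p)^2>(1-1/m)A^2$. By the index theorem and Theorem \ref{thm:genus},
\[
(m-1)\sqrt{K_S^2}<K_S\cdot L\leq 2m(m-3)<2(m-1)(m-2).
\]
So $2m>4+\sqrt{K_S^2}$, and the assertion follows.
\end{proof}

\section{Computation of the bounds}\label{sec:bounds}

Let $C$ be an anomalous curve on $X_n$ with standard class. We denote by $\mu$ the smallest of its multiplicities which is at least $2$, and by $k$ the number of its non--zero multiplicities. By Proposition \ref{prop:level}, (iii), we have $\mu=m_i$ for some $i\geq 10$.

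\begin{proposition}\label{prop:bounds}
One has $\mu\geq 3$, the geometric genus of $C$ is at most $(\mu-1)(\mu-2)$, and
\[
w\leq 2\mu^2-5\mu,\qquad \Sigma<4\mu^2-10\mu,\qquad k<4\mu,\qquad d<24\mu^4 .
\]
\end{proposition}

\begin{proof}
Consider the configurations of $n$ points for which the class of $C$ contains an irreducible curve having the geometric genus of $C$. They form a constructible set. There are countably many sets of this kind, and our configuration is very general. So this set contains a Zariski open neighbourhood of our configuration.

Let $S$ be the surface obtained by contracting $E_i$, where $m_i=\mu$, and let $L$ be the class of the image of $C$. Moving the $i$--th point and keeping the others fixed, we see that $S$, $L$ and $\mu$ satisfy the hypotheses of Theorem \ref{thm:genus}. This gives the bound for the genus, and also
\[
w=K_S\cdot L+\mu\leq\max\{\mu-3,\ 2\mu^2-5\mu\}.
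\]
Since $w\geq 0$, we obtain $\mu\geq 3$, which recovers the theorem of de Fernex. We also obtain $w\leq 2\mu^2-5\mu$.

The bounds for $\Sigma$ and $d$ now follow from Proposition \ref{prop:level}, (i) and (ii). By part (iii) of the same proposition, $\Sigma\geq(k-10)\mu+1$. Comparing this with the bound for $\Sigma$, we get $k<4\mu$.
\end{proof}

\begin{lemma}\label{lem:min}
If $E$ is a $(-1)$--curve with $C\cdot E\geq 2$, then $C\cdot E\geq\mu$.
\end{lemma}

\begin{proof}
If $E$ is one of the $E_i$, this holds by the definition of $\mu$. Otherwise all the multiplicities of $E$ are non--negative, so $\Lambda_j\cdot E\geq-K\cdot E=1$ for $j\geq 3$. The classes $\Lambda_0,\Lambda_1,\Lambda_2$ are nef. Hence \eqref{eq:dec} gives $C\cdot E\geq m_3\geq\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (i) and (ii)]
After a Cremona transformation the class of $C$ is standard. Then $\mu\leq m$ by Lemma \ref{lem:min}, and Proposition \ref{prop:bounds} gives both assertions.
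\end{proof}

\begin{remark}{\rm
The bound for $\Sigma$ also limits the spread of the multiplicities: an anomalous curve with standard class has $m_{10}<4\mu^2$. Thus none of its multiplicities lies in the interval $[2,\frac12\sqrt{m_{10}}\,]$.
}\end{remark}

\section{The remaining cases}\label{sec:remaining}

\subsection{The case $m=3$.}

We now prove part (iii) of Theorem \ref{thm:main}. By Lemma \ref{lem:min} and Proposition \ref{prop:bounds}, we only have to exclude an anomalous curve $C$ with standard class and $\mu=3$.

For such a curve $\Sigma\leq 5$. Among the multiplicities $m_i$ with $i\geq 10$, one equals $3$, none equals $2$, and at most one equals $1$. So the non--zero ones are either $(3)$ or $(3,1)$.

From $2b<\Sigma\leq 4$ we get $b=1$. Then \eqref{eq:volume} gives $2m_9<10$, and Lemma \ref{lem:standard} gives $m_1\leq m_9+3\leq 7$. Hence Theorem \ref{thm:yang} applies to the class of $C$. Since $C^2<0\leq K\cdot C$, it shows that this class is not effective. This contradiction completes the proof of Theorem \ref{thm:main}. \qed

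\subsection{The case $C^2\geq 0$.}

Conjecture \ref{conj:shgh} implies that $K\cdot C\leq C^2$ for every irreducible curve $C$ on $X_n$. For smooth curves we can bound $K\cdot C$ in terms of $C^2$ and one multiplicity. The count \eqref{eq:degZ} is not available in general, so we use a complete linear system in place of $W$.

\begin{proposition}\label{prop:smooth}
Let $C$ be a smooth irreducible curve on $X_n$ with multiplicity $m\geq 2$ at one of the base points. Then $K\cdot C\leq(C^2+m^2)^2$.

For fixed $m\geq 2$ and $c\geq 0$, the curves of this kind with $C^2\leq c$ and $K\cdot C>0$ belong to finitely many classes, for all $n$ together, up to Cremona transformations and to omitting points of multiplicity zero.
\end{proposition}

\begin{proof}
Let $S$ be obtained by contracting the exceptional curve over the given point. Let $L$ be the class of the image of $C$, and put $\delta=L^2=C^2+m^2$. As in the proof of Proposition \ref{prop:bounds}, for general $p\in S$ there is an irreducible curve $C_p\in|L|$ which has multiplicity $m$ at $p$ and is smooth elsewhere.

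This curve determines $p$, so $\dim|L|\geq 2$. The general member of $|L|$ is irreducible, so the system has no fixed component and the rational map which it defines is generically finite.

This map is birational. Otherwise, for general $p$ there is a point $p'\neq p$ with the same image, and the map is \'etale at $p$ and $p'$ over a smooth point of the image surface. Then $C_p$ is singular at $p'$ as well, which is not the case.

The general member $\Gamma$ of $|L|$ is smooth. Off the base points this is Bertini's theorem, and at the base points it holds because $C_p$ is smooth there. Moreover $\Gamma$ is birational to a projective curve of degree at most $\delta$, so its genus is at most $\binom{\delta-1}{2}$. By adjunction, $K_S\cdot L\leq\delta^2-4\delta$. Intersecting $C_p$ with another member through $p$ shows that $\delta\geq m$. Hence $K\cdot C=K_S\cdot L+m\leq\delta^2$.

Now assume $C^2\leq c$ and $w=K\cdot C>0$, so that $w\leq(c+m^2)^2$. We may take the class of $C$ to be standard. Since $\Sigma=w+b>0$, we have $m_{10}\geq 1$. By \eqref{eq:volume},
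\[
2m_{10}b\leq 2m_9b\leq c+m_{10}\Sigma .
\]
So $2b\leq c+\Sigma$, that is, $b\leq w+c$ and $\Sigma\leq 2w+c$. Since $b\geq 1$, we also have $2m_9\leq c+\Sigma^2$. Thus the degree $d\leq 3m_9+3b$ is bounded in terms of $m$ and $c$. So is the number of non--zero multiplicities, which is at most $9+\Sigma$.
\end{proof}

\end{document}
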